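\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\HH{{\mathcal H}}

\begin{document}

\title[Nonlocal diffusion in domains with holes: a short proof]{A short proof of the asymptotic behavior for nonlocal diffusion in domains with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note concerns the equation $u_t=J*u-u$ outside a bounded subset of $\R^N$, $N\ge3$, on which $u$ is kept equal to zero. Cort\'azar, Elgueta, Quir\'os and Wolanski showed that, up to a uniform error $o(t^{-N/2})$, solutions are the product of a Gaussian and a stationary solution. We give a short, self-contained proof of their theorem. The point is that the holes can be ignored during the time interval $[\tau,t-\tau]$ at a cost $O(\tau^{1-N/2}t^{-N/2})$, uniformly in space. The first $\tau$ units of time then produce the asymptotic mass, and the last $\tau$ the stationary profile. No barriers, spatial decay rates or matching are needed, and the kernel need not be smooth or compactly supported.
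\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a bounded Borel subset of $\R^N$, $N\ge3$, to be thought of as a collection of holes, and put $\Omega=\R^N\setminus\HH$. We are interested in the behavior as $t\to\infty$ of the solution to
\begin{equation}\label{problem}
\begin{cases}
\partial_t u=J*u-u\quad&\mbox{in }\Omega\times(0,\infty),\\
u=0&\mbox{in }\HH\times(0,\infty),\\
u(\cdot,0)=u_0&\mbox{in }\R^N.
\end{cases}
\end{equation}
Throughout the paper the kernel $J$ is nonnegative, bounded and radial, with
\[
\int_{\R^N}J(z)\,dz=1,\qquad \alpha:=\frac1{2N}\int_{\R^N}|z|^2J(z)\,dz<\infty.
\]

For $\HH=\emptyset$ the answer is the local central limit theorem, see \cite{CCR}, \cite{IR}: the solution approaches its mass times the Gaussian
\[
\Gamma_\alpha(x,t)=(4\pi\alpha t)^{-N/2}e^{-\frac{|x|^2}{4\alpha t}}.
\]
Holes absorb part of the mass, and they also distort the profile around them. Both effects are described by the solution $\phi$ to
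\begin{equation}\label{stationary}
\begin{cases}
J*\phi=\phi\quad&\mbox{in }\Omega,\\
\phi=0&\mbox{in }\HH,\\
\phi(x)\to1&\mbox{as }|x|\to\infty,
\end{cases}
\end{equation}
whose existence and uniqueness are proved in Section~\ref{sect:stationary}.

\begin{teo}\label{thm:main}
Let $N\ge3$, let $u_0\in L^1(\R^N)\cap L^\infty(\R^N)$ vanish in $\HH$, and set $M^*=\int_{\R^N}u_0\phi$. The solution to \eqref{problem} satisfies
\begin{equation}\label{result}
\lim_{t\to\infty}t^{N/2}\sup_{x\in\R^N}|u(x,t)-M^*\phi(x)\Gamma_\alpha(x,t)|=0.
\end{equation}
\end{teo}

This is the main theorem of Cort\'azar, Elgueta, Quir\'os and Wolanski \cite[Theorem~1.1]{CEQW}. They assume in addition that $u_0\ge0$, that $\HH$ is open and smooth, and that $J$ is smooth and compactly supported, with $J(0)>0$. Our purpose is to give a simpler proof, in which these hypotheses happen to play no role.

The idea is the following. Denote by $S(t)$ the evolution with holes and by $T(t)$ the evolution without them. Fix a large $\tau$, and let $t$ be much larger. In dimension $N\ge3$ the holes have very little influence between the times $\tau$ and $t-\tau$, so that
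\[
u(t)\approx S(\tau)\,T(t-2\tau)\,S(\tau)u_0.
\]
Read from right to left, the three operators give the three factors in \eqref{result}. The first one leaves a function with mass close to $M^*$. The second turns it into $M^*\Gamma_\alpha(\cdot,t)$. The Gaussian is by then so flat that the third acts on it as multiplication by $S(\tau)1$, which is close to $\phi$.

\begin{rem}
The paper \cite{CEQW} also finds the behavior at infinity of $1-\phi$ and its derivatives, and the second term in the expansion of the mass. We neither use nor reprove these results. Dimensions one and two, where the behavior is different, are studied in \cite{CEQW1} and \cite{CEQW2}.
\end{rem}

The proof in \cite{CEQW}, the only earlier one that we know for problem~\eqref{problem}, divides space into two regions. For $|x|^2\ge\delta t$ it uses the variation of constants formula, started at a large time and with the holes treated as an absorption term, together with a pointwise space-time bound for the fundamental solution. For $|x|^2\le\delta t$ it uses sub- and supersolutions matched to the outer behavior, which require gradient estimates both for the fundamental solution and for $\phi$. We borrow from \cite{CEQW} this use of the variation of constants formula, as well as the decay bound obtained by comparison with the problem without holes. The difference is that we also \emph{stop} the formula at time $t-\tau$. The resulting estimate holds in the whole space, and makes the pointwise bounds, the gradient estimates and the barriers unnecessary.

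The principle that a long path in dimension $N\ge3$ only feels its environment near its two ends is not ours. It underlies Sinai's local limit theorem for directed polymers \cite{Si}, and Vargas' proof of that theorem \cite{V} removes the environment from the middle of the time interval, as we do with the holes. Also classical is the description of $\phi$ as $\lim_{t\to\infty}S(t)1$, the probability of never entering $\HH$.

For the local heat equation, analogues of Theorem~\ref{thm:main} have been obtained by matched asymptotics \cite{He}, by Harnack's inequality and compactness \cite{CMS}, and by entropy methods \cite{CGQ}; see \cite{DR} for other boundary conditions. The closest in spirit to this note is Uchiyama's work \cite{U}, where Brownian paths are cut when they leave a large ball, and estimates for space-time hitting distributions are then applied. Here the only analytic input is the case $\HH=\emptyset$ of the theorem, whose standard proof we include.

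\medskip

\noindent{\sc Notations. } We write $u(t)=u(\cdot,t)$ and $\Gamma_\alpha(t)=\Gamma_\alpha(\cdot,t)$. The characteristic function of a set $E$ is $\chi_E$. Bounded functions are taken to be Borel and defined everywhere, and $\|\cdot\|_\infty$ is the supremum over $\R^N$. Constants $C$ depend only on $N$, $J$, $\HH$ and $u_0$.

\section{Preliminaries}

\noindent\textsc{The two semigroups. } The operators
\[
Kf=J*f,\qquad Af=\chi_\Omega\,J*(\chi_\Omega f)
\]
preserve positivity and have norm at most one, both on $L^1(\R^N)$ and on bounded functions. On either space we define
\begin{equation}\label{series}
T(t)=e^{t(K-I)}=e^{-t}\sum_{n=0}^\infty\frac{t^n}{n!}K^n,\qquad
S(t)=e^{t(A-I)}=e^{-t}\sum_{n=0}^\infty\frac{t^n}{n!}A^n.
\end{equation}
These are semigroups of positive contractions, differentiable in $t$ in the operator norm. Since $|Af|\le K|f|$ and $J$ is even, we obtain term by term
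\begin{gather}
|S(t)f|\le T(t)|f|,\label{domination}\\
\int_{\R^N}g\,S(t)f=\int_{\R^N}f\,S(t)g\qquad\mbox{for $f$ integrable and $g$ bounded}.\label{symmetry}
\end{gather}
Moreover, if $g\in C^1(\R^N)$ is bounded and $m=\int_{\R^N}|z|J(z)\,dz$, then
\begin{equation}\label{flat}
\|S(t)g-g\,S(t)1\|_\infty\le mt\,\|\nabla g\|_\infty.
\end{equation}
Indeed, fixing $x$ and applying $|A^nf|\le K^n|f|$ to $f=g-g(x)$, we get for $n\ge1$
\[
|A^ng(x)-g(x)A^n1(x)|\le\int_{\R^N}J^{*n}(z)|g(x-z)-g(x)|\,dz\le nm\|\nabla g\|_\infty,
\]
and $e^{-t}\sum_n nt^n/n!=t$.

\medskip

\noindent\textsc{The solution. } As in \cite{CEQW}, solutions to \eqref{problem} are functions in $C([0,\infty);L^1(\R^N))$ that vanish in $\HH$ and satisfy the equation, integrated in time, in $\Omega$. For a function vanishing in $\HH$ this equation is the linear ordinary differential equation $u'=(A-I)u$. As every $A^nu_0$ vanishes in $\HH$, the unique solution is
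\[
u(t)=S(t)u_0\in L^1(\R^N)\cap L^\infty(\R^N).
\]

\medskip

\noindent\textsc{The problem without holes. } The next lemma and its proof by the Fourier transform are well known; compare \cite{CCR}, \cite{IR}.

\begin{lema}\label{lem:free}
Let $f\in L^1(\R^N)\cap L^\infty(\R^N)$. For every fixed $\sigma\ge0$,
\[
\lim_{t\to\infty}t^{N/2}\Big\|T(t-\sigma)f-\Gamma_\alpha(t)\int_{\R^N}f\,\Big\|_\infty=0.
\]
\end{lema}

\begin{proof}
Since $\|\partial_t\Gamma_\alpha(t)\|_\infty\le Ct^{-N/2-1}$, we may take $\sigma=0$. The transform $\hat J(\xi)=\int J(z)\cos(\xi\cdot z)\,dz$ is continuous and square integrable, is less than $1$ for $\xi\ne0$, tends to $0$ at infinity, and equals $1-\alpha|\xi|^2+o(|\xi|^2)$ as $\xi\to0$. Hence $\hat J(\xi)\le1-c\min\{|\xi|^2,1\}$ for some $c\in(0,1)$.

The terms $n=0,1$ of the series for $T(t)f$ are uniformly $O((1+t)e^{-t})$. The sum of the others is a continuous function with Fourier transform $e^{-t}(e^{t\hat J}-1-t\hat J)\hat f$. For $|\xi|>1$ this is bounded in modulus by $t^2e^{-ct}\hat J^2\|f\|_{L^1}$, by Taylor's formula. For $|\xi|\le1$ it differs from $e^{t(\hat J-1)}\hat f$ by at most $(1+t)e^{-t}\|f\|_{L^1}$. Fourier inversion and the change of variables $\xi=\eta/\sqrt t$ therefore give
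\[
\begin{aligned}
t^{N/2}&\|T(t)f-\hat f(0)\Gamma_\alpha(t)\|_\infty\\
&\le\int_{\R^N}\Big|\chi_{\{|\eta|\le\sqrt t\}}\,e^{t(\hat J(\eta/\sqrt t)-1)}\hat f(\eta/\sqrt t)-e^{-\alpha|\eta|^2}\hat f(0)\Big|\,d\eta+o(1).
\end{aligned}
\]
The integrand tends to zero pointwise and is at most $(e^{-c|\eta|^2}+e^{-\alpha|\eta|^2})\|f\|_{L^1}$, so dominated convergence applies.
\end{proof}

Combining the lemma with \eqref{domination}, we see that for each $f\in L^1(\R^N)\cap L^\infty(\R^N)$ there is a constant $C_f$ such that
\begin{equation}\label{decay}
\|S(t)f\|_\infty\le\big\|T(t)|f|\big\|_\infty\le C_f(1+t)^{-N/2},\qquad t\ge0.
\end{equation}

\section{The stationary problem}\label{sect:stationary}

We obtain $\phi$ by letting the constant function $1$ evolve. Note that the first two conditions in \eqref{stationary} amount to $A\phi=\phi$.

\begin{prop}\label{prop:phi}
Problem \eqref{stationary} has exactly one locally integrable solution $\phi$. It satisfies $0\le\phi\le1$, and $\|S(t)1-\phi\|_\infty\to0$ as $t\to\infty$.
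\end{prop}

\begin{proof}
\textsf{Existence. } The function $q=1-A1=\chi_\HH+\chi_\Omega\,J*\chi_\HH$ is bounded and integrable, and
\[
\frac{d}{dt}S(t)1=(A-I)S(t)1=-S(t)q.
\]
By \eqref{decay}, $\|S(t)q\|_\infty\le C(1+t)^{-N/2}$, which is integrable in time because $N\ge3$. Thus $S(t)1$ converges uniformly to a function $\phi$ with $0\le\phi\le1$, and letting $t\to\infty$ in the second equality we find $(A-I)\phi=0$.

Since $\HH$ is bounded, dominated convergence shows that $A$ preserves the class of bounded functions that tend to $1$ at infinity. This class is convex and closed under uniform limits. Hence it contains $S(t)1$, by \eqref{series}, and then also $\phi$.

\noindent\textsf{Uniqueness. } A locally integrable solution lies in $L^1(\R^N)+L^\infty(\R^N)$, so the equation shows that it is bounded. The difference $w$ of two solutions is therefore bounded, tends to $0$ at infinity, and satisfies $S(t)w=w$. Given $\ep>0$, the function $f=(|w|-\ep)_+$ is bounded and integrable. By \eqref{domination} and \eqref{decay},
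\[
|w|\le T(t)|w|\le\ep+T(t)f\to\ep\quad\mbox{as }t\to\infty,
\]
so $w=0$.
\end{proof}

\section{Asymptotic mass}

By duality, the same limit identifies the mass that survives.

\begin{prop}\label{prop:mass}
The mass $M(t)=\int_{\R^N}u(t)$ converges to $M^*$ as $t\to\infty$.
\end{prop}

\begin{proof}
By \eqref{symmetry} and Proposition~\ref{prop:phi}, $M(t)=\int_{\R^N}u_0\,S(t)1\to\int_{\R^N}u_0\phi$.
\end{proof}

\section{Global limit}

We come to the main estimate, which measures the effect of ignoring the holes between the times $\tau$ and $t-\tau$.

\begin{lema}\label{lem:middle}
There is a constant $C$ such that, whenever $t>2\tau>0$,
\[
t^{N/2}\|u(t)-S(\tau)T(t-2\tau)u(\tau)\|_\infty\le C\tau^{1-N/2}.
\]
\end{lema}

\begin{proof}
As $u$ vanishes in $\HH$, it solves $u'=(K-I)u-h$ in the whole space, where $h(s)=\chi_\HH\,J*u(s)$. By \eqref{decay}, $|h(s)|\le Cs^{-N/2}\chi_\HH$. The variation of constants formula on $[\tau,t-\tau]$ reads
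\[
u(t-\tau)-T(t-2\tau)u(\tau)=-\int_\tau^{t-\tau}T(t-\tau-s)h(s)\,ds.
\]
Apply $S(\tau)$ to both sides. The left-hand side becomes the function to be estimated. On the right, \eqref{domination}, and \eqref{decay} with $f=\chi_\HH$, give
\[
|S(\tau)T(t-\tau-s)h(s)|\le T(t-s)|h(s)|\le Cs^{-N/2}(t-s)^{-N/2}.
\]
Finally, by symmetry about $s=t/2$,
\[
\int_\tau^{t-\tau}s^{-N/2}(t-s)^{-N/2}\,ds\le2\Big(\frac t2\Big)^{-N/2}\int_\tau^\infty s^{-N/2}\,ds=Ct^{-N/2}\tau^{1-N/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\tau>0$. For $t>2\tau$ we have the identity
\[
\begin{aligned}
u(t)-M^*\phi\,\Gamma_\alpha(t)
&=\underbrace{u(t)-S(\tau)T(t-2\tau)u(\tau)}_{I_1}\\
&\quad+\underbrace{S(\tau)\big[T(t-2\tau)u(\tau)-M(\tau)\Gamma_\alpha(t)\big]}_{I_2}\\
&\quad+\underbrace{M(\tau)\big[S(\tau)\Gamma_\alpha(t)-\Gamma_\alpha(t)\,S(\tau)1\big]}_{I_3}\\
&\quad+\underbrace{\big[M(\tau)\,S(\tau)1-M^*\phi\big]\Gamma_\alpha(t)}_{I_4}.
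\end{aligned}
\]

\noindent$\blacktriangleright$ By Lemma~\ref{lem:middle}, $t^{N/2}\|I_1\|_\infty\le C\tau^{1-N/2}$.

\noindent$\blacktriangleright$ Since $S(\tau)$ is a contraction, Lemma~\ref{lem:free} with $f=u(\tau)$ and $\sigma=2\tau$ shows that $t^{N/2}\|I_2\|_\infty\to0$ as $t\to\infty$.

\noindent$\blacktriangleright$ Since $\|\nabla\Gamma_\alpha(t)\|_\infty\le Ct^{-(N+1)/2}$, estimate \eqref{flat} yields $t^{N/2}\|I_3\|_\infty\le C\tau t^{-1/2}$.

\noindent$\blacktriangleright$ Since $\|\Gamma_\alpha(t)\|_\infty\le Ct^{-N/2}$, we have $t^{N/2}\|I_4\|_\infty\le C\|M(\tau)\,S(\tau)1-M^*\phi\|_\infty$.

\smallskip

Consequently,
\[
\limsup_{t\to\infty}t^{N/2}\|u(t)-M^*\phi\,\Gamma_\alpha(t)\|_\infty\le C\tau^{1-N/2}+C\|M(\tau)\,S(\tau)1-M^*\phi\|_\infty,
\]
with $C$ independent of $\tau$. The right-hand side tends to zero as $\tau\to\infty$, by Propositions~\ref{prop:phi} and~\ref{prop:mass}.
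\end{proof}

The far-field and near-field limits of \cite{CEQW} now follow at once, because $\phi\to1$ at infinity and $t^{N/2}\Gamma_\alpha(t)\to(4\pi\alpha)^{-N/2}$ locally uniformly.

\begin{coro}
As $t\to\infty$, $t^{N/2}|u(x,t)-M^*\Gamma_\alpha(x,t)|\to0$ uniformly in $\{|x|^2\ge\delta t\}$ for each $\delta>0$, and $t^{N/2}u(x,t)\to(4\pi\alpha)^{-N/2}M^*\phi(x)$ uniformly on bounded sets.
\end{coro}

\end{document}
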